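# The undecidability of reducing model checking to refinement checking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Characteristic formulae turn preorder checking into model checking. This paper studies the converse reduction for Hennessy-Milner logic with greatest fixed points, and shows that no algorithm can tell when it is possible. Over a fixed set of actions, it is undecidable whether a formula is equivalent to a finite mixed transition system, to a conjunction of three finite modal transition systems, or to any Boolean combination of such specifications. In the logic for simulation with greatest fixed points, it is undecidable whether a finite disjunction of characteristic formulae lies between two given formulae.

The same construction shows that separability of automatic relations by recognizable relations is undecidable, a problem left open by Barceló, Figueira and Morvan.

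## 1 Introduction

A process can be specified by a modal formula that it should satisfy, or by a finite transition system to which it should be related by a behavioural preorder. The Hennessy-Milner theorem [16] and its analogues for van Glabbeek's spectrum [15] connect the two styles. Characteristic formulae make the connection effective in one direction. For a finite-state process $p$, they provide a formula with greatest fixed points that holds exactly in the processes above $p$ [7, 19]. Preorder checking thus reduces to model checking.

For which formulae does the converse reduction exist? Boudol and Larsen [11] raised this question for refinement of modal transition systems [17]. They showed that a formula without recursion is represented by one such system exactly when it is consistent and prime, and this result has been extended to many other semantics [5, 6]. The corresponding decision problem is EXP-complete for bisimilarity in the presence of fixed points [4]. Aceto, Achilleos, Chalki and Ingólfsdóttir [1] studied it for the recursion-free logics of the branching-time spectrum, and obtained bounds ranging from P to PSPACE (see also [2, 3]). They proposed greatest fixed points as a next step.

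Recursion changes the nature of the question. Without it, every formula is a finite disjunction of graphical specifications, so finitely many refinement checks always suffice. With it, the logic is as expressive as *disjunctive* modal transition systems [9], in which a required transition may have several alternative targets. Ordinary required transitions are weaker, as Dams and Namjoshi showed in the study of abstraction [13]. Given a formula with recursion, can one decide whether model checking it reduces to a refinement check, or at least to finitely many?

This paper answers in the negative. We consider modal transition systems and the more general mixed transition systems of Dams, Gerth and Grumberg [12]. The latter include the characteristic formulae for all the simulation-based semantics treated in [1]. Over a fixed set of actions, we construct formulae that encode computations. If the computation rejects, the formula is a conjunction of three modal specifications, and hence a single mixed one. If it accepts, the formula is not even a Boolean combination of mixed specifications. Representability is therefore undecidable for every class between these extremes.

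We obtain two further results. In the logic for simulation, one cannot decide whether a finite disjunction of characteristic formulae follows from one given formula and entails another. One also cannot decide whether two automatic relations are separated by a recognizable relation. Barceló, Figueira and Morvan [8] proved the latter when the number of products in the separator is fixed, and left the general case open. We know of no earlier solution.

The main difficulty is that a representation may be arbitrarily large. A reduction must therefore separate finite from infinite, and not merely one size from the next. We arrange that an accepting computation generates shift graphs, whose chromatic numbers are unbounded by Ramsey's theorem [14], while a rejecting one yields a finite regular colouring. Encoding machines in colouring problems for automatic graphs is an idea found in [8]. An earlier undecidable separation problem for regular tree languages is due to Bojańczyk [10].

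Table 1 summarizes the results, together with the closest case that we leave open. The proofs omitted from the main text are in the appendices.

| Problem, for formulae with greatest fixed points | Status |
|---|---|
| Is $\varphi$ characteristic modulo bisimilarity? | EXP-complete [4] |
| Is $\varphi$ equivalent to a mixed specification? | $\Sigma^0_1$-complete |
| Is $\varphi$ equivalent to a conjunction of three modal specifications? | $\Sigma^0_1$-complete |
| Is $\varphi$ equivalent to a Boolean combination of mixed specifications? | $\Sigma^0_1$-complete |
| Is a finite disjunction of characteristic formulae modulo simulation between $\varphi$ and $\psi$? | undecidable |
| Is a modal specification between $\varphi$ and $\psi$? | undecidable |
| Is $\varphi$ equivalent to one modal specification? | not settled here |

**Table 1.** The first row is from the literature. The next five are Theorems 14 and 15.

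## 2 Preliminaries

A *process* is a state of a labelled transition system over a finite set $\mathit{Act}$ of actions. It is *finite-state* if it can reach only finitely many states. We use $0$, action prefixing and $+$ as in CCS.

Formulae of $\nu\mathbf{HML}$ are built from $\mathbf{tt}$, $\mathbf{ff}$ and variables using $\wedge$, $\vee$, $\langle a\rangle$ and $[a]$. They are given in declarative form: the variables are defined by a finite system of equations, interpreted by its greatest solution. The fragment without boxes, $\mathcal L_S^\nu$, is the logic for simulation with recursion. Infinite systems of equations will serve as an auxiliary device.

We write $\varphi\models\psi$ for entailment and $\varphi\equiv\psi$ for logical equivalence, both over all processes. We say that $\chi$ lies *between* $\varphi$ and $\psi$ if $\varphi\models\chi\models\psi$. Equivalence is decidable for Boolean combinations of formulae, since these belong to the modal $\mu$-calculus [20].

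**Definition 1** ([12, 17]). A *mixed transition system* is a finite set of states with two labelled transition relations, called *must* ($\to$) and *may* ($\dashrightarrow$). It is *modal* if every must transition is a may transition. A process *refines* a state $m$ if it satisfies $X_m$ in the system
$$X_m=\bigwedge_{a\in \mathit{Act}}\Big(\bigwedge_{m\stackrel a\to m'}\langle a\rangle X_{m'}\ \wedge\ [a]\bigvee_{m\stackrel a\dashrightarrow m'}X_{m'}\Big).$$
We identify $m$ with $X_m$, and call it a mixed, respectively modal, *specification*.

The conjunct for $a$ is the *$a$-condition* of $m$. It depends only on the set of $a$-derivatives of the process. Given a mixed transition system, $\mathrm{prof}(p)$ denotes the set of its states that $p$ refines.

Boudol and Larsen also evaluate formulae on modal transition systems. Here, as in model checking, the models are always ordinary processes.

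**Remark 2.** Consider a finite system whose right-hand sides are conjunctions of variables, formulae $\langle a\rangle Y$, and formulae $[a](Z_1\vee\dots\vee Z_k)$ with $k\ge0$. It can be turned into a mixed transition system by taking one state for each set of variables, read as a conjunction, and merging boxes with the same action.

Mixed specifications are therefore closed under conjunction. They also include the characteristic formulae of finite-state processes modulo simulation, complete simulation, ready simulation, $n$-nested simulation and bisimilarity [1, 7]. The same holds for trace simulation, where the upper bound on traces is a box formula read off the determinized process.

## 3 A guessing game on rows of tiles

We first isolate the combinatorial source of undecidability. One player hides a row of tiles. At each position, the other player sees two candidate tiles, one of which is the hidden one, and at some point she must say which. We ask whether finitely many strategies suffice, in the sense that every row is handled correctly by one of them.

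Fix a deterministic Turing machine $M$ that, on input $1^n$, simulates the $n$-th machine on the empty input, and accepts or rejects when that machine does. The sets of accepted and rejected numbers $n$ are recursively inseparable [18].

Configurations of $M$ are words over an alphabet $\Gamma$ of tape symbols and state-symbol pairs. The initial configurations for $n$ are $h1^n\square^k$ with $k\ge1$, where $\square$ is the blank and $h$ is a blank carrying the initial state. We assume that $M$ makes at least one step.

Let $\Delta=\Gamma\cup\{\#\}$, and let $f:\Delta^3\rightharpoonup\Delta$ be the usual local update rule of $M$, with $f(l,c,r)=\#$ iff $c=\#$. For a word $u$, let $f(u)$ be the result of applying $f$ to all three-letter windows of $\#u\#$. If $u$ is a configuration, then $f(u)$ is defined iff $u$ is not halting and the head stays within $u$. In that case it is the next configuration. Moreover, $f$ maps a window of a configuration to an accepting symbol only if $M$ accepts at its next step.

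**Definition 3.** The set $\Sigma$ consists of the following *tiles*, where $l,c,r\in\Delta$ and the *stamps* $\tau,\tau'$ range over $\mathbb Z_3$.

| Tile | Left colour | Right colour | Symbol |
|---|---|---|---|
| $\triangleright$ | $\triangleright$ | $\triangleright$ | none |
| $\triangleleft$ | $\triangleright$ | $(1,\#,h)$ | $\#$ |
| cell tile $(\tau,l,c,r,\tau')$ | $(\tau,l,c)$ | $(\tau',c,r)$ | $c$ |

Tile $\alpha'$ *follows* $\alpha$ if its left colour is the right colour of $\alpha$. A *row* is a finite or infinite sequence $x_0x_1\cdots$ in which $x_0=\triangleright$ and each tile follows the previous one.

**Definition 4.** A *view* is a pair of tiles, the *upper* and the *lower* one, of one of four kinds:

- **V0:** $v_0=(\triangleright,\triangleright)$.
- **V1:** $(\alpha,\triangleright)$, where $\alpha$ is $\triangleleft$ or a cell tile with both stamps equal to $1$.
- **V2:** $(\alpha,\triangleleft)$, where $\alpha=(1,l,\#,r,2)$.
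- **V3:** $\big((\tau+1,l',c',r',\tau'+1),\,(\tau,l,c,r,\tau')\big)$, where $c'=f(l,c,r)$.

A view of kind V3 is a *question* if $c'$ carries the accepting state. One view *follows* another if this holds in both components. We write $V$ for the set of views.

The following facts can be read off the definitions.

- **(F1)** The two tiles of a view other than $v_0$ have different right colours.
- **(F2)** Two distinct tiles occur together in at most one view.
- **(F3)** The view $v_0$ follows only itself. In a sequence that starts with $v_0$ and in which each view follows the previous one, the kinds form a prefix of a word in $\mathrm{V0}^+\,\mathrm{V1}^+\,\mathrm{V2}\;\mathrm{V3}^*$.

**Definition 5.** An *$n$-play* is a sequence of views $y=y_0\cdots y_i$ such that:

1. $y_0=v_0$, and each view follows the previous one;
2. no view before $y_i$ is a question;
3. the symbols of the upper tiles in its views of kinds V1 and V2 spell a prefix of a word in $(\#h1^n\square^+)^*$.

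The play is *complete* if $y_i$ is a question. Its upper tiles and its lower tiles form two rows, its *tracks*. A row $x$ *matches* $y$ if, for every $j\le i$, the tile $x_j$ exists and occurs in $y_j$.

A *guesser* $g$ selects, for each complete $n$-play, one of the two tiles of its last view. It is *finite-state* if a finite automaton computes it. It is *correct* for a row $x$ if $g(y_0\cdots y_i)=x_i$ for every complete $n$-play that $x$ matches.

The $n$-plays form a regular language. We omit $n$ when it is clear from the context.

**Lemma 6.** A row that matches a play extends one of its two tracks.

*Proof.* The tracks agree as long as the views are $v_0$. At the first other view, the row agrees with one track. By (F1) and (F3), the right colours of the tracks differ from there on, so the row cannot change track. ∎

**Proposition 7.** Suppose that $M$ rejects $n$. There is a function $\mu$ from rows to a finite set, computed on finite rows by a finite automaton, with the following properties for every complete $n$-play.

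1. The two tracks have different values under $\mu$.
2. Every row extending a track has the same value as that track.

Consequently, there is a finite set of finite-state guessers that contains a correct guesser for every row.

*Proof.* The function $\mu$ is constructed in Appendix A. For each value $\gamma$, let $g_\gamma$ select the upper tile if the upper track has value $\gamma$, and the lower tile otherwise. By Lemma 6 and properties 1 and 2, $g_{\mu(x)}$ is correct for $x$. ∎

For the accepting case, we add a padding letter $\bot$, which may be followed by $\bot$ or $\triangleright$ and follows no tile. A *padded row* is a word $\bot^jx$, where $j\ge1$ and $x$ is a finite row. Reading $\bot$ as $\triangleright$ turns it into a row. Define *labels* by
$$\mathrm{lab}(\bot)=\{v_0\},\qquad \mathrm{lab}(\alpha)=\{\alpha\}\cup\{v\in V: \alpha\text{ occurs in }v\}\quad(\alpha\in\Sigma).$$

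**Proposition 8.** Suppose that $M$ accepts $n$, and let $K\ge1$. There are a finite set $X$ of padded rows of equal length, a set $C\subseteq X\times X$, and a complete $n$-play $y^\pi$ for each $\pi\in C$, with the following properties.

- **(a)** Every colouring of $X$ with $K$ colours gives the same colour to both members of some pair in $C$.
- **(b)** If $\pi=(x,x')\in C$, then $x$ and $x'$, with $\bot$ read as $\triangleright$, extend the upper and lower tracks of $y^\pi$, respectively. Moreover, $\mathrm{lab}(x_j)\cap\mathrm{lab}(x'_j)=\{y^\pi_j\}$ at every position $j$ of $y^\pi$.
- **(c)** Call a play *aligned* if, at each position $j$, its view is $y^\rho_j$ for some $\rho\in C$. If $y_0\cdots y_j$ is aligned and $y_j=y_j^\pi$ is not a question, then $y_0\cdots y_jy^\pi_{j+1}$ is an aligned play.

In the proof, given in Appendix A, each padded row lists the configurations of the computation in order, and repeats each of them some number of times. Two rows form a pair when one is a step ahead of the other. These pairs form a shift graph.

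## 4 The undecidability of representing formulae by specifications

We now express the game in the logic. Subsections 4.2 and 4.3 treat rejecting and accepting computations, respectively.

### 4.1 The formulae

Let $\mathit{At}=\Sigma\uplus V\uplus\{\mathsf s\}$ and $\mathit{Act}=\mathit{At}\uplus\{a,b,e\}$. These sets do not depend on $n$. The elements of $\mathit{At}$ are called *atoms*. A process *has* an atom $o$ if it can perform $o$, and $\mathrm{has}(A)$ abbreviates $\bigwedge_{o\in A}\langle o\rangle\mathbf{tt}$. The *children* of a process are its $a$-derivatives.

The following equations, for $v\in V$ and $\beta\in\Sigma\cup\{\bot\}$, describe processes that contain a hidden row. The views that the row does not match lead to sinks, where every answer is right.
$$\begin{aligned}
\mathit{Top}&=\mathrm{has}(\mathit{At})\wedge\langle a\rangle \mathit{Top},\\
\mathit{Sink}_v&=\mathrm{has}(\{v\}\cup\Sigma)\wedge\langle a\rangle \mathit{Top},\\
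\mathit{Row}_\beta&=\mathrm{has}(\mathrm{lab}(\beta))\wedge\Big(\langle a\rangle \mathit{Top}\vee\bigvee_{\beta'\text{ follows }\beta}\Big(\langle a\rangle \mathit{Row}_{\beta'}\wedge\bigwedge_{v\in V\setminus\mathrm{lab}(\beta')}\langle a\rangle \mathit{Sink}_v\Big)\Big).
\end{aligned}$$

Let $y$ be an $n$-play with last view $v=(\alpha,\beta)$, and let $g$ be a guesser. If $y$ is complete, put
$$L_y=\mathrm{has}(\{v,\alpha\})\vee\mathrm{has}(\{v,\beta\}),\qquad G^g_y=\mathrm{has}(\{v,g(y)\}).$$
Otherwise, with $v'$ ranging over the views for which $yv'$ is an $n$-play, put
$$L_y=\mathrm{has}(\{v\})\wedge\bigwedge_{v'}\langle a\rangle L_{yv'},\qquad G^g_y=\mathrm{has}(\{v\})\wedge\bigwedge_{v'}\langle a\rangle G^g_{yv'}.$$

Write $\mathit{Row}$, $L^n$ and $G^g$ for $\mathit{Row}_\bot$, $L_{v_0}$ and $G^g_{v_0}$. Take a deterministic automaton for the $n$-plays that remembers the last view, and identify plays that reach the same state. This makes $L^n$ a finite system in $\mathcal L^\nu_S$, computable from $n$. Likewise, $G^g$ is a finite system when $g$ is finite-state.

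Clearly $G^g\models L^n$. Since $\mathit{Top}\models \mathit{Sink}_v$ for every $v$, coinduction also gives
$$\mathit{Sink}_v\models G^g_y\quad\text{for every guesser $g$ and every play $y$ ending in $v$.}\tag{1}$$

**Lemma 9.** If $z\models \mathit{Row}$, then there is a row $x$ such that $z\models G^g$ for every guesser $g$ that is correct for $x$. In particular, $\mathit{Row}\models L^n$.

*Proof.* Unfolding the equations gives a finite or infinite $a$-path $z=z_0,z_1,\dots$ and a sequence $\bot=\beta_0,\beta_1,\dots$, each letter following the previous one, such that $z_j$ has all atoms in $\mathrm{lab}(\beta_j)$. Moreover, either $z_j$ ends the path and has a child satisfying $\mathit{Top}$, or it has a child satisfying $\mathit{Sink}_v$ for each view $v\notin\mathrm{lab}(\beta_{j+1})$. Let $x$ be the sequence of the $\beta_j$ with $\bot$ read as $\triangleright$, and let $g$ be correct for $x$.

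We show by coinduction that $z_j\models G^g_y$ for every play $y=y_0\cdots y_j$ with $y_l\in\mathrm{lab}(\beta_l)$ for all $l$. The row $x$ matches such a play. If $y$ is complete, then $\beta_j\neq\bot$, and $g(y)=\beta_j$ is an atom of $z_j$. Otherwise, consider an extension $yv$. If $z_{j+1}$ exists and $v\in\mathrm{lab}(\beta_{j+1})$, then $z_{j+1}$ is the required child. In all other cases, (1) supplies one.

The last claim holds because every row has some correct guesser, not necessarily a finite-state one. ∎

We next impose an invariant under which $L^n$ can hold only for simple reasons. A process is a *sink* if it has $\mathsf s$. Any other process is *wide* if it has some tile, and *narrow* if it has none. A process *waives* a view $v$ if one of its children is a sink that has $v$. It *proceeds to* a tile $\alpha$ if it has a wide child that has $\alpha$, and it waives all views in which $\alpha$ does not occur.

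Let $\theta$ be the conjunction of the following conditions on a process $z$.

- **(θ1)** If $z$ is a sink, then it has all tiles, and some child of $z$ has all atoms.
- **(θ2)** If $z$ is wide and has the tile $\alpha$, then it has all atoms in $\mathrm{lab}(\alpha)$. Moreover, either some child of $z$ has all atoms, or $z$ proceeds to a tile that follows $\alpha$.
- **(θ3)** If $z$ is narrow and has a view $v$ that is not a question, then one of the following holds:
  - (i) for some view $v'$ following $v$, the process $z$ waives all views other than $v'$, and all its children that have $v'$ are narrow;
  - (ii) $v=v_0$ and $z$ proceeds to $\triangleright$.

The truth of $\theta$ depends only on the atom set of $z$ and on the set of atom sets of its children. So $\theta$ is expressible without recursion, and so is the property $\mathit{Narrow}$ of being narrow. With
$$\mathit{Inv}=\theta\wedge[a]\mathit{Inv},\qquad \mathit{Loop}=\langle e\rangle \mathit{Loop},$$
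the formula of our reduction is
$$\varphi_n=[b]\big([b]\mathit{Inv}\ \wedge\ \langle b\rangle(\mathit{Narrow}\wedge \mathit{Loop}\wedge L^n)\big).$$
The conjunct $\mathit{Loop}$ serves to defeat negated specifications. The outer box lets a single specification express a finite disjunction.

### 4.2 Rejecting computations

**Lemma 10.** If $z\models \mathit{Inv}\wedge \mathit{Narrow}\wedge L^n$, then $z\models \mathit{Row}$, or $z\models G^g$ for every guesser $g$.

*Proof.* All processes in this proof are reached from $z$ by $a$-transitions, so they satisfy $\mathit{Inv}$. By (θ1) and coinduction, those that have all atoms satisfy $\mathit{Top}$. Hence sinks that have $v$ satisfy $\mathit{Sink}_v$. By (θ2) and coinduction, wide processes that have $\alpha$ satisfy $\mathit{Row}_\alpha$.

Assume that $z\not\models \mathit{Row}$, and fix $g$. Consider the pairs $(u,y)$ such that

- $u$ is narrow and satisfies $L_y$, and
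- if $y$ ends in $v_0$, then $u\not\models \mathit{Row}$.

The pair $(z,v_0)$ is one of them. We show by coinduction that $u\models G^g_y$ for all such pairs.

Let $v$ be the last view of $y$. The process $u$ has $v$. It has no tile, so $v$ is not a question, and (θ3) applies. Alternative (ii) would give $v=v_0$ and $u\models \mathit{Row}$. So (i) holds, for some $v'$. Every extension of $y$ by a view other than $v'$ is then handled by a sink, using (1).

If $yv'$ is a play, then $u$ has a child $u'\models L_{yv'}$. This child has $v'$, so it is narrow. If $v'=v_0$, then $v=v_0$ by (F3). In that case $u'\not\models \mathit{Row}$: since $u$ waives all other views, $u'\models \mathit{Row}$ would imply $u\models \mathit{Row}$. Thus $(u',yv')$ is again one of our pairs. ∎

**Proposition 11.** If $M$ rejects $n$, then $\varphi_n$ is equivalent to a conjunction of three modal specifications.

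*Proof.* Let $\mathcal G$ be the finite set of guessers from Proposition 7. By Lemmas 9 and 10, every process that satisfies $\mathit{Inv}\wedge \mathit{Narrow}\wedge L^n$ satisfies $G^g$ for some $g\in\mathcal G$. Conversely, $G^g\models L^n$. Hence
$$\varphi_n\ \equiv\ [b][b]\mathit{Inv}\ \wedge\ [b]\bigvee_{g\in\mathcal G}\langle b\rangle(\mathit{Narrow}\wedge \mathit{Loop}\wedge G^g).\tag{2}$$
The first conjunct is a conjunction of two modal specifications, which impose $\theta$ at even and at odd depths. The second conjunct is a modal specification. The three systems are given in Appendix B. ∎

### 4.3 Accepting computations

Let $e^k$ be the process that performs $e$ exactly $k$ times, and let $e^\omega$ be the process whose only transition is an $e$-loop.

**Proposition 12.** Suppose that $M$ accepts $n$, and fix a mixed transition system. There are finite-state processes $p$ and $q$ such that:

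1. both are narrow, satisfy $\mathit{Inv}$, and have $e^\omega$ as their only $e$-derivative;
2. $p\models \mathit{Row}$ and $q\not\models L^n$;
3. $\mathrm{prof}(p)\subseteq\mathrm{prof}(q)$.

*Proof.* Let $K$ be the number of sets of states of the system, and apply Proposition 8. Let $0,\dots,N$ be the positions of the words in $X$, and let $i(\pi)$ be the last position of $y^\pi$.

We define the processes in the table below, where $\beta\in\Sigma\cup\{\bot\}$, $x\in X$, $\pi=(x,x')\in C$, and
$$J_j=\{q^\rho_j:\rho\in C,\ j\le i(\rho)\}.$$
Each listed atom labels one transition, to $0$. Every $p^x_j$ and $q^\pi_j$ also has an $e$-transition to $e^\omega$. There are no other transitions.

| Process | Atoms | Children |
|---|---|---|
| $\top$ | $\mathit{At}$ | $\top$ |
| $S_\beta$ | $\{\mathsf s\}\cup\Sigma\cup(V\setminus\mathrm{lab}(\beta))$ | $\top$ |
| $p^x_j$, $j<N$ | $\mathrm{lab}(x_j)$ | $p^x_{j+1}$, $S_{x_{j+1}}$, and all of $J_{j+1}$ |
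| $p^x_N$ | $\mathrm{lab}(x_N)$ | $\top$ |
| $q^\pi_j$, $j<i(\pi)$ | $\{y^\pi_j\}$ | $S_{x_{j+1}}$, $S_{x'_{j+1}}$, and all of $J_{j+1}$ |
| $q^\pi_j$, $j=i(\pi)$ | $\{y^\pi_j\}$ | the children of $p^x_j$ |

All these processes satisfy $\theta$, as checked in Appendix B, and therefore $\mathit{Inv}$. Downward induction on $j$ gives $p^x_j\models \mathit{Row}_{x_j}$.

**Claim 1.** If $y=y_0\cdots y_j$ is an aligned play and $y_j=y^\pi_j$, then $q^\pi_j\not\models L_y$.

We use downward induction on $j$, for all $\pi$ at once. If $j=i(\pi)$, then $y$ is complete and $q^\pi_j$ has no tile. Otherwise $y'=y\,y^\pi_{j+1}$ is an aligned play, by Proposition 8(c). A child of $q^\pi_j$ satisfying $L_{y'}$ would have the view $y^\pi_{j+1}$. By Proposition 8(b), neither $S_{x_{j+1}}$ nor $S_{x'_{j+1}}$ has it. So that child would be some $q^\rho_{j+1}$ with $y^\rho_{j+1}=y^\pi_{j+1}$, contradicting the inductive hypothesis.

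**Claim 2.** If $\pi=(x,x')\in C$ and $j\le i(\pi)$, then $\mathrm{prof}(p^x_j)\cap\mathrm{prof}(p^{x'}_j)\subseteq\mathrm{prof}(q^\pi_j)$.

Again we use downward induction on $j$. Let $m$ be refined by both $p^x_j$ and $p^{x'}_j$. By Proposition 8(b), the atoms of $q^\pi_j$ are exactly their common atoms. So for each action $o\ne a$, the $o$-derivatives of $q^\pi_j$ are those of one of the two, and the $o$-condition of $m$ holds. The same argument applies to $a$ when $j=i(\pi)$.

Let $j<i(\pi)$. Every child of $q^\pi_j$ is a child of $p^x_j$ or of $p^{x'}_j$, so it refines a may $a$-successor of $m$.

Now let $m'$ be a must $a$-successor of $m$. If $m'$ is refined by a child of $p^x_j$ other than $p^x_{j+1}$, or by a child of $p^{x'}_j$ other than $p^{x'}_{j+1}$, then that process is also a child of $q^\pi_j$. Otherwise both $p^x_{j+1}$ and $p^{x'}_{j+1}$ refine $m'$. By induction, so does $q^\pi_{j+1}$, which belongs to $J_{j+1}$. This proves Claim 2.

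Colour each $x\in X$ by $\mathrm{prof}(p^x_0)$. By Proposition 8(a), some pair $\pi=(x,x')\in C$ is monochromatic. Take $p=p^x_0$ and $q=q^\pi_0$. Both have $v_0$ as their only atom, so they are narrow. The two claims give the remaining properties. ∎

**Proposition 13.** If $M$ accepts $n$, then no Boolean combination of mixed specifications agrees with $\varphi_n$ on all finite-state processes.

*Proof.* Regard the specifications in a given combination as states of one system, and take $p$ and $q$ from Proposition 12.

Let $Z$ be the set of states that $e^k$ refines for infinitely many $k$. A state in $Z$ has no must transitions for actions other than $e$. All its must $e$-successors lie in $Z$, and so does at least one of its may $e$-successors. By coinduction, $Z\subseteq\mathrm{prof}(e^\omega)$. We can therefore fix $k$ with $\mathrm{prof}(e^k)\subseteq\mathrm{prof}(e^\omega)$.

Let $p^-$ be a copy of $p$ whose $e$-transition leads to $e^k$ instead. Then
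$$\mathrm{prof}(p^-)\subseteq\mathrm{prof}(p)\subseteq\mathrm{prof}(q).$$
Put $r=b.p^-+b.q$ and $r'=r+b.p$. These two processes have the same profile. Indeed, a must transition matched by $p$ is also matched by $q$, and a may transition that admits $p^-$ also admits $p$. Hence $b.r$ and $b.r'$ have the same profile, and the Boolean combination cannot distinguish them.

The processes $p$, $p^-$ and $q$ all satisfy $\mathit{Inv}$. By Lemma 9, $p\models \mathit{Narrow}\wedge \mathit{Loop}\wedge L^n$, so $b.r'\models\varphi_n$. On the other hand, $p^-\not\models \mathit{Loop}$ and $q\not\models L^n$, so $b.r\not\models\varphi_n$. ∎

We can now state the main result.

**Theorem 14.** There is a finite set of actions over which the following hold.

- **(a)** Let $\mathcal C$ be any class of formulae that contains all conjunctions of three modal specifications, and whose members are equivalent to Boolean combinations of mixed specifications. It is undecidable whether a formula of $\nu\mathbf{HML}$ is equivalent to a member of $\mathcal C$.
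- **(b)** If $\mathcal C$ is also recursively enumerable, then this problem is $\Sigma^0_1$-complete. This covers mixed specifications, conjunctions of three or of any finite number of modal specifications, and Boolean combinations of either kind.
- **(c)** For each of the classes listed in (b), the size of a smallest equivalent member, when one exists, is not bounded by any computable function of the formula.

*Proof.* (a) By Propositions 11 and 13, a decision procedure applied to $\varphi_n$ would separate the numbers that $M$ rejects from those that it accepts.

(b) Membership in $\Sigma^0_1$ follows by enumerating $\mathcal C$ and testing equivalence. Mixed specifications qualify by Remark 2.

For hardness, let $H$ be a Turing machine. By the recursion theorem [18], we can compute $n$ such that the $n$-th machine runs two procedures in parallel. It simulates $H$ on the empty input, and it searches for a member of $\mathcal C$ equivalent to $\varphi_n$. It rejects if $H$ halts first, and accepts if the search succeeds first.

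By Proposition 13, this machine cannot accept. If $H$ halts, it therefore rejects, and $\varphi_n$ has a representation by Proposition 11. If $H$ does not halt, the search never succeeds, so $\varphi_n$ has none.

(c) A computable bound would make exhaustive search a decision procedure. ∎

By Remark 2, the problem stays undecidable if, besides refinement checks, one allows finitely many checks $p\lesssim q$ against finite-state processes $p$, for any of the simulation-based preorders of [1].

## 5 Finding characteristic formulae between two formulae

In verification, a sound preorder check often suffices, provided that it succeeds on all systems of interest. If $\varphi$ describes those systems and $\psi$ is the desired property, one then seeks a specification between $\varphi$ and $\psi$. This problem is undecidable already for simulation, the coarsest semantics studied in [1].

**Theorem 15.** The following problems are undecidable over a fixed set of actions, even when $\varphi$ is fixed and entails $\psi$.

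- **(a)** Given $\varphi,\psi\in\mathcal L^\nu_S$, is there a finite disjunction of characteristic formulae of finite-state processes, modulo simulation, between $\varphi$ and $\psi$?
- **(b)** Given $\varphi,\psi\in\nu\mathbf{HML}$, is there a modal specification between $\varphi$ and $\psi$?

*Proof.* For (a), take $\mathit{Row}$ and $L^n$. For (b), take $[b]\mathit{Row}$ and $[b]L^n$. The entailments hold by Lemma 9.

Suppose that $M$ rejects $n$. By Proposition 7 and Lemma 9, $\bigvee_{g\in\mathcal G}G^g$ lies between $\mathit{Row}$ and $L^n$. Each $G^g$ is a finite system of conjunctions of diamonds. It is thus characteristic, modulo simulation, for the process that has one state per variable, the state $0$ for $\mathbf{tt}$, and one transition per diamond. Also, $[b]\bigvee_{g}G^g$ is a modal specification, by Appendix B.

Suppose that $M$ accepts $n$. Apply Proposition 12 to a system containing the specifications of a proposed solution. In (a), $p$ satisfies some disjunct, and hence so does $q$, although $q\not\models L^n$. In (b), $b.p$ refines the specification, and hence so does $b.q$, although $b.q\not\models[b]L^n$. So no solution exists. Recursive inseparability completes the proof. ∎

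## 6 A note on separating automatic relations

A binary relation on words is *automatic* if it is accepted by a finite automaton that reads both words synchronously. It is *recognizable* if it is a finite union of products of regular languages. A relation *separates* $E$ from $E'$ if it contains $E$ and is disjoint from $E'$. The link between this notion and graph colouring, used below, is from [8].

**Theorem 16.** It is undecidable whether two automatic relations are separated by a recognizable relation, even when the second is equality. It is also undecidable whether a graph with an automatic edge relation has a proper colouring with finitely many colours and regular colour classes.

*Proof.* Let $E_n$ consist of the pairs of finite rows that extend, respectively, the upper and the lower track of some complete $n$-play. This relation is automatic, and an automaton for it is computable from $n$.

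If $M$ rejects $n$, then Proposition 7 gives a proper colouring with finitely many regular classes $U_\gamma$. Words that are not rows are isolated and may receive one further colour. The relation $\bigcup_{\gamma\ne\delta}U_\gamma\times U_\delta$ separates $E_n$ from equality.

If $M$ accepts $n$, then Proposition 8(a) and (b) show that $E_n$ has no proper colouring with finitely many colours. A separator $\bigcup_{i\le k}A_i\times B_i$ would yield one, by colouring each word with the collection of those sets $A_i$ and $B_i$ that contain it. Indeed, if $(x,x')\in A_i\times B_i$ and the two words have the same colour, then $(x,x)\in A_i\times B_i$.

Recursive inseparability gives both claims. ∎

## 7 Conclusions

For Hennessy-Milner logic with greatest fixed points, the formulae whose model checking reduces to refinement checking do not form a decidable class. This holds for one check against a mixed transition system, and for finitely many checks against modal or mixed ones. Even when a representation exists, its size has no computable bound.

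Our results do not settle whether equivalence with a *single modal* specification is decidable, or equivalence with a conjunction of two. In (2), the invariant and the guessers are enforced by separate specifications, and we do not see how to merge them while keeping every must transition a may transition. Nor do the results make it undecidable whether a formula is characteristic for one process modulo a preorder in van Glabbeek's spectrum. Finally, our action set is fixed but large, and it would be interesting to know whether two actions suffice.

## Appendix A. The guessing game

### A.1 Proof of Proposition 7

Suppose that $M$ rejects $n$ after $T$ steps. Let $D_t$ be the set of the words $f^t(h1^n\square^k)$, with $k\ge1$, that are defined. For $t\le T$, this set has the form $u_t\square^*$. For $t>T$, it is empty.

Let $D=\bigcup_tD_t$, and let the *level* of $u\in D$ be the largest $t$ with $u\in D_t$. If $u\in D$ and $f(u)$ is defined, then $f(u)$ belongs to $D$ and has a greater level than $u$.

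The *blocks* of a row are the words spelled by its symbols between two consecutive occurrences of $\#$. Consider the longest initial sequence of blocks of $x$ that all belong to $D$. Let $\mu(x)$ be the largest level in this sequence, or $-1$ if the sequence is empty. Then $\mu(x)\in\{-1,\dots,T\}$. Since each $D_t$ is regular, a finite automaton computes $\mu$ on finite rows.

Consider a complete play with upper track $u$ and lower track $w$. By (F3), it contains views of all four kinds. By condition 3 of Definition 5, the blocks of $u$ up to the view of kind V2 form a non-empty sequence of words in $D_0$.

From that view on, the symbols $\#$ occur at the same positions in both tracks. The colours ensure that each cell tile records its true window. So the remaining blocks of $u$ are $f(w^1),\dots,f(w^s)$, where $w^1,\dots,w^s$ are the blocks of $w$ and $s\ge0$. After them, each track ends with an unfinished block, which contains the position of the question.

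Neither unfinished block can be completed to a word in $D$. The upper one contains an accepting symbol. The lower one contains a window that $f$ maps to an accepting symbol. Both are impossible in a configuration of a rejecting computation. Hence extending a track does not change its value under $\mu$, which is property 2.

Let $w^1,\dots,w^j$ be the longest initial sequence of blocks of $w$ in $D$. If $j=0$, then $\mu(w)=-1<\mu(u)$. Otherwise $f(w^1),\dots,f(w^j)$ belong to the initial sequence that defines $\mu(u)$, and each has a greater level than the block below it. So again $\mu(u)>\mu(w)$, which gives property 1. ∎

### A.2 Proof of Proposition 8

Let $c_0,\dots,c_T$, with $T\ge1$, be the accepting computation. Write all its configurations with the same length, large enough that $f(c_t)=c_{t+1}$ for $t<T$ and that $c_0$ ends in a blank.

By Ramsey's theorem, we can choose $\ell$ such that every $K$-colouring of the $(T+2)$-element subsets of $\{1,\dots,\ell-1\}$ is constant on the subsets of some $(T+3)$-element set.

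Our words consist of $\ell$ *slots*, numbered $0,\dots,\ell-1$, each of length $|c_0|+1$. Let $I$ be a $(T+2)$-element subset of $\{1,\dots,\ell-1\}$. The padded row $x^I$ is defined as follows. If exactly $k$ elements of $I$ are at most $s$, then slot $s$

- is filled with $\bot$ if $k=0$;
- is filled with $\triangleright$ if $k=1$;
- spells $\#c_t$ if $k=t+2$.

The first $\#$ of the word is represented by $\triangleleft$, whose right stamp we take to be $1$. Every other symbol is represented by the cell tile that records its window, with $r=\#$ at the very end. In a slot that spells $\#c_t$, the right stamp of each tile is $t+1 \bmod 3$. The left stamp is the right stamp of the preceding tile.

Let $X$ be the set of all $x^I$. Let $C$ consist of the pairs $(x^I,x^{I'})$ with
$$I=\{i_0,\dots,i_{T+1}\},\qquad I'=\{i_1,\dots,i_{T+2}\},\qquad i_0<\dots<i_{T+2}.$$
Property (a) holds by the choice of $\ell$.

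For such a pair $\pi$, the two words compare as follows.

| Slots | $x^I$ | $x^{I'}$ | Views, with $\bot$ read as $\triangleright$ |
|---|---|---|---|
| $[0,i_0)$ | $\bot$ | $\bot$ | $v_0$ |
| $[i_0,i_1)$ | $\triangleright$ | $\bot$ | $v_0$ |
| $[i_1,i_2)$ | $\#c_0$ | $\triangleright$ | V1 |
| $[i_{t+2},i_{t+3})$, $0\le t<T$ | $\#c_{t+1}$ | $\#c_t$ | V2 at the start of slot $i_2$, then V3 |

The first question occurs in slot $i_{T+1}$, at the head position of $c_T$. Let $y^\pi$ be the sequence of views up to and including it. This is a complete $n$-play with the required tracks.

In the first two lines of the table, the intersection of the two labels is $\{v_0\}$, since one of them is $\mathrm{lab}(\bot)$. In the other lines the two tiles are distinct, so the intersection is $\{y^\pi_j\}$ by (F2). This proves (b).

For (c), the extended sequence clearly meets conditions 1 and 2 of Definition 5. By (F3), its views of kinds V1 and V2, if any, occupy consecutive positions, starting with $(\triangleleft,\triangleright)$. In every $y^\rho$, that view occurs only at the start of a slot. Also, in every $y^\rho$, the upper symbol of a view of kind V1 or V2 is the symbol of $\#c_0$ at the same offset within the slot. So these symbols spell a prefix of $(\#c_0)^\omega$, which gives condition 3. ∎

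## Appendix B. The specifications and the invariant

### B.1 The modal specifications in Proposition 11

Throughout, each must transition is also a may transition. The state $U$ has a may loop for every action and no must transitions, so every process refines it. To *leave an action free* is to add a may transition to $U$ for it.

**The second conjunct of (2).** For each variable of the systems for $G^g$, with $g\in\mathcal G$, and for $\mathit{Loop}$, take a state with one must transition per diamond and all actions left free. A diamond $\langle o\rangle\mathbf{tt}$ gives a must transition to $U$. These states express exactly the corresponding variables.

For each $g$, add a state with the must transitions of both $G^g$ and $\mathit{Loop}$, and with all actions left free except $\mathsf s$ and the tiles. Since $v_0$ is not a question, this state has no must transition for a tile. It expresses $\mathit{Narrow}\wedge \mathit{Loop}\wedge G^g$.

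A formula $\langle b\rangle m$ is expressed by a state with a must $b$-transition to $m$ and all actions left free. A formula $[b](m_1\vee\dots\vee m_k)$ is expressed by a state with may $b$-transitions to $m_1,\dots,m_k$ and all other actions left free. These two constructions give the second conjunct of (2), and also the specification used in Theorem 15(b).

**The first conjunct of (2).** The *local type* of a process is the pair $(A,\mathcal S)$, where $A$ is its set of atoms and $\mathcal S$ is the set of atom sets of its children. Take a state $E_{A,\mathcal S}$ for each local type that satisfies $\theta$, and a state $O_A$ for each $A\subseteq \mathit{At}$.

Both kinds of state have a must transition to $U$ for each atom in $A$, have no transition for the other atoms, and leave $b$ and $e$ free. Their $a$-transitions are as follows.

- $E_{A,\mathcal S}$ has a must transition to $O_{A'}$ for each $A'\in\mathcal S$.
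- $O_A$ has a may transition to every state $E_{A',\mathcal S'}$.

A process that refines $E_{A,\mathcal S}$ has local type $(A,\mathcal S)$, and each of its grandchildren refines some $E$-state. So $\theta$ holds at all even $a$-depths from it. Conversely, suppose that $\theta$ holds at all even $a$-depths from a process. Match each process at an even depth with the $E$-state of its local type, and each process at an odd depth with the $O$-state of its atom set. By coinduction, the process refines an $E$-state.

In the same way, a process refines some $O$-state iff $\theta$ holds at all odd $a$-depths from it. Hence
$$[b][b]\mathit{Inv}\ \equiv\ [b][b]\bigvee E_{A,\mathcal S}\ \wedge\ [b][b]\bigvee O_A.$$
Both conjuncts are modal specifications, by the construction for boxes given above. ∎

### B.2 The processes in Proposition 12 satisfy $\theta$

The sinks are $\top$ and the processes $S_\beta$. They have all tiles and have $\top$ as a child, so (θ1) holds.

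The wide processes are the $p^x_j$ with $x_j\neq\bot$, and their atom set is $\mathrm{lab}(x_j)$. If $j=N$, then $\top$ is a child. Otherwise the children $p^x_{j+1}$ and $S_{x_{j+1}}$ show that $p^x_j$ proceeds to $x_{j+1}$. So (θ2) holds.

There are three kinds of narrow process to check for (θ3).

- **$p^x_j$ with $x_j=\bot$.** Here $j<N$, and the only view is $v_0$. If $x_{j+1}=\triangleright$, then (ii) holds. If $x_{j+1}=\bot$, then $S_\bot$ has exactly the views other than $v_0$, and all other children are narrow. So (i) holds with $v'=v_0$.
- **$q^\pi_j$ with $j<i(\pi)$.** Take $v'=y^\pi_{j+1}$. By Proposition 8(b), every other view belongs to at least one of the two sink children, while $v'$ belongs to neither. All other children lie in $J_{j+1}$ and are narrow. So (i) holds.
- **$q^\pi_{i(\pi)}$.** Its only view is a question, so (θ3) imposes no condition. ∎
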